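# A short proof of the Gillis–Wagner theorem on conjugator length and Dehn functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillis and Wagner proved that the square of a superadditive time function of an $S$-machine is the Dehn function of a finitely presented group with quadratic conjugator length. We give a short proof of their theorem at full strength. The group we use is the double of an amalgam of right-angled Artin groups, and the estimates come from the geometry of trees.

## 1. Introduction

Write $\delta_\Gamma$ for the Dehn function of a finitely presented group $\Gamma$. Write $\mathrm{CL}_\Gamma(n)$ for the largest length of a shortest conjugator between two conjugate words of total length at most $n$. As usual, $f\preceq g$ means $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $\sim$ is the associated equivalence.

**Theorem** (Gillis–Wagner [GW]). *Let $\mathbf S$ be a recognizing $S$-machine with time function $T$. Suppose that $T(n)\ge n$ and $T\preceq f$, where $f:\mathbb N\to[0,\infty)$ is superadditive and $f(n)\ge1$ for $n\ge1$. Then there is a finitely presented group $G_{\mathbf S}$ with*
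$$\mathrm{CL}_{G_{\mathbf S}}(n)\sim n^2\qquad\text{and}\qquad T(n)^2\preceq\delta_{G_{\mathbf S}}(n)\preceq f(n)^2 .$$

**Previous work.** Sapir, Birget and Rips [SBR] introduced $S$-machines and realized superadditive fourth powers of time functions of Turing machines as Dehn functions. Olshanskii [O] developed the sharp area estimates needed to come down to exponent $2$, and Olshanskii and Sapir used them again in [OS].

The only proof of the Theorem that I know is the one in [GW]. It adapts the machinery of [O, OS]: combs, mixtures, $G$-area, transposition of disks, shafts and designs. It adds spears and directed designs to handle annular diagrams, and argues by minimal counterexamples governed by a hierarchy of about twenty parameters.

**What is new.** The statement is that of [GW]; the group and the proof are new. None of the machinery just listed is used, and no lemma of [GW], [O] or [OS] is assumed. We build an amalgam $M$ of right-angled Artin groups and a finitely generated subgroup $H\le M$, and study the double $G=M*_H\overline M$. Three points make the proof short.

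1. The groups $G$ and $M$ retract onto their factors, so geodesics can be chosen to follow Bass–Serre trees. It then suffices to fill triangles, each of which consists of three ladders and a few polygons. This avoids the factor $n$ lost in general estimates for graphs of groups (see [LW]).
2. One lemma about the machine (Lemma 6) says that all relevant histories are periodic or have no effect. It gives both the area of ladders and the bound on conjugators.
3. Two distinct cosets of $H$ can stay close only along an undistorted free group (Lemma 11(b)). This replaces the analysis of disks.

**Borrowed ideas.** Guessing a history, running it and erasing it, working with several copies of a machine, and the role of periodic histories all come from [SBR, O, OS]. Turning a membership problem into a word problem by an amalgam or HNN extension goes back to Boone, Britton and Higman; our $H$ resembles the subgroup used in [AC]. The reduction to triangles is Gromov's trick [CT, Y]. The final direct product is as in [GW].

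**What is assumed.** We use van Kampen diagrams, Bass–Serre trees, and the normal form and conjugacy theorems for amalgams and HNN extensions [LS, IV.2]. We also use that the Dehn function is at most quadratic for right-angled Artin groups, which are CAT(0) (see [BH]), and for the 5-dimensional integral Heisenberg group [Al].

**Conventions.** Implied constants depend only on $\mathbf S$ and $f$. The function $f$ is non-decreasing, $f(n)\ge n$, and $Cf(n)\le f(Cn)$ for $C\in\mathbb N$. Hence $T(n)\le f(O(n))$ for $n\ge1$. We write $F(Y)$ for the free group on $Y$ and identify its elements with reduced words.

## 2. The machine

A *machine* has finitely many rules and finitely many tapes. A tape has a finite alphabet $Y$ and holds an element of $F(Y)$. Each rule $r$ acts on it by a partial bijection
$$\alpha x\omega\longmapsto\alpha'x\omega'\qquad(x\in F(Y_r)),\tag{1}$$
where $Y_r\subseteq Y$ and $\alpha,\omega,\alpha',\omega'\in F(Y)$ depend on the rule and the tape. The rule *locks* the tape if $Y_r$ is empty and the four words are trivial.

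A *configuration* is a tuple of tape words, and its *size* is their total length. A rule applies to a configuration if it applies on every tape. So reduced words $h$ in the rules act partially on configurations, $c\mapsto c\cdot h$. If $(c\cdot g)\cdot h$ is defined, it equals $c\cdot(gh)$.

The $S$-machine $\mathbf S$ is a machine in this sense. Its sectors are tapes. We store the tuple of its state letters as a single letter on one more tape, representing the tuple of end letters by the empty word. The accept configuration then becomes the empty configuration $\varnothing$. Let $\Sigma$ be the set of positive rules. Then $T(n)$ is the maximum of $\min\{|g|:g\in F(\Sigma),\ c\cdot g=\varnothing\}$ over accepted input configurations $c$ with at most $n$ input letters.

We add *loading rules*. One of them applies only to $\varnothing$ and produces the input configuration with empty input. For each letter of each input tape, another applies exactly to the input configurations and appends that letter. Let $\Theta$ consist of $\Sigma$ and the loading rules. Call all the tapes so far *work tapes*.

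Give each work tape a new tape $D$ ("done") on its left and a new tape $P$ ("program") on its right, each with a copy of $\Theta$ as its alphabet. Replace the rules by the following set $R$.

| rule | every $D$ tape | work tapes | every $P$ tape |
|---|---|---|---|
| guess $\theta$, for $\theta\in\Sigma$ | locked | locked | $p\mapsto\theta^{-1}p$ |
| run $\theta$, for $\theta\in\Theta$ | $d\mapsto d\theta$ | apply $\theta$ | $p\mapsto\theta^{-1}p$ |
| erase $\theta$, for $\theta\in\Theta$ | $d\mapsto d\theta$ | locked | locked |

On unlocked $D$ and $P$ tapes we take $Y_r=Y$, and the only nontrivial word in (1) is $\omega'=\theta$ or $\alpha'=\theta^{-1}$, respectively. Inverses of guess, run and erase rules are called by the same names.

Put the triples ($D$, work, $P$) in a row of $N$ tapes, and repeat this row five times. The result is a machine $\mathbf M$ with $L=5N$ tapes. Let $o$ be its empty configuration and let $\Phi=F(R)$. Call a configuration *reachable* if it equals $o\cdot z$ for some $z\in\Phi$. In a reachable configuration the five rows agree, all $D$ tapes agree, and all $P$ tapes agree. We therefore write it as $(d,c,p)$, where $c$ is a configuration of $\mathbf S$.

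**Lemma 1.** *Let $n\ge1$.*

*(a) Every reachable configuration of size at most $n$ equals $o\cdot z$ for some $z$ with $|z|\le f(O(n))$.*

*(b) There is a reachable configuration $\kappa$ of size $O(n)$, with empty $D$ tapes, such that every computation from $\kappa$ to $o$ passes through a configuration with $|d|\ge T(n)$.*

*Proof.* (a) Call $(d,c,p)$ *forward* if $c\cdot p=\varnothing$. Call it *backward* if $\varnothing\cdot d=c$ and $\varnothing\cdot(gdp)=\varnothing$ for some $g\in F(\Sigma)$.

Run rules preserve both properties. A guess rule applies only to configurations $(1,\varnothing,p)$. Such a configuration is backward if it is forward, and guessing keeps it backward. An erase rule produces some $(d,\varnothing,1)$, which is forward. So every reachable configuration is forward or backward.

A forward configuration reaches $o$ in at most $|d|+2|p|$ steps: run $p$, then erase.

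A backward configuration reaches $(1,\varnothing,dp)$ in $|d|$ steps. Write $dp=g_0q$, where $g_0$ is the longest prefix in $F(\Sigma)$. Then $\varnothing\cdot(g_1q)=\varnothing$ for some $g_1\in F(\Sigma)$, and there is no cancellation in $g_1q$. Thus $c'=\varnothing\cdot g_1$ is defined and $c'\cdot q=\varnothing$, so $c'$ has size $O(n)$. Since $q$ is empty or starts with a loading letter, $c'$ is $\varnothing$ or an input configuration. It is accepted by $\mathbf S$, so $c'=\varnothing\cdot g_2$ with $g_2\in F(\Sigma)$ and $|g_2|\le T(O(n))$. Guess rules turn $(1,\varnothing,g_0q)$ into the forward configuration $(1,\varnothing,g_2q)$ in at most $|g_0|+|g_2|$ steps.

(b) Let $c$ be an input configuration realizing $T(n)$. Choose a nontrivial word $q$ in the loading rules with $|q|\le n+1$ and $c\cdot q=\varnothing$. Then $\kappa=(1,\varnothing,q)$ is backward, so it is reachable by the argument above.

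Follow a computation from $\kappa$. Until an erase rule is used, the configuration $(d,c',p)$ satisfies $c'=\varnothing\cdot d$ and $dp\in F(\Sigma)q$; in particular it is not $o$. When an erase rule is first used, $c'=\varnothing$ and $p=1$. Then $d=gq$ with $g\in F(\Sigma)$ and $\varnothing\cdot g=c$, so $|d|\ge T(n)$. ∎

## 3. The groups

### Chains

A *chain* is an amalgam $\Gamma=B_1*_{C_1}B_2*\cdots*_{C_{k-1}}B_k$, possibly with two further distinguished subgroups $C_0\le B_1$ and $C_k\le B_k$. We generate it by the union of finite generating sets of the $B_i$. The cosets $gB_i$ are *chambers* and the cosets $gC_i$ are *walls*. Each carries its index $i$ as its *type*.

Joining $gB_i$ to $gC_{i-1}$ and $gC_i$ gives a tree: the subdivided Bass–Serre tree, with the *end walls* $gC_0$ and $gC_k$ attached as leaves. All other walls have degree two. The chambers and walls containing a given $g\in\Gamma$ form a segment $\sigma(g)$ of the tree.

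**Lemma 2.** *Let $K,K'$ be vertices of the tree. A path in the Cayley graph from a point of $K$ to a point of $K'$ meets all the vertices of the geodesic $[K,K']$, in order.*

*Proof.* Consecutive points $g,g'$ of the path share a chamber. So the segments $\sigma(g)$ along the path carry a walk from $K$ to $K'$, and such a walk visits the vertices of $[K,K']$ in order. ∎

A *gallery* is the sequence $v_0,\dots,v_m$ of walls on a geodesic of the tree. A *ladder* over it has two *sides*, passing through points $g_j\in v_j$ and $g'_j\in v_j$ respectively, whose $j$-th segments lie in the chamber between $v_{j-1}$ and $v_j$. It also has *rungs* joining $g_j$ to $g'_j$, which cut it into $m$ *cells*.

Suppose the $B_i$ are isometrically embedded. By Lemma 2, points of distinct vertices $K,K'$ (or of one chamber $K=K'$) are joined by an *adapted* geodesic. This is a geodesic made of one segment in each chamber of $[K,K']$, with breakpoints in the walls. For each pair $x,y\in\Gamma$, fix a geodesic adapted to $[xB_1,yB_1]$. Call a triangle formed by three of these geodesics *standard*.

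A standard triangle lies over a tripod, possibly degenerate, whose center is a chamber. Each wall of the tripod carries a breakpoint from each of two sides, and we join these by a rung. **This cuts the triangle into at most three ladders and at most four polygons. Each polygon has at most six sides and has its vertices in one chamber.** The polygons are at the three corners and the center. The distance between the ends of a rung is at most the perimeter.

**Lemma 3.** *Let $\Gamma$ be finitely presented and let $\psi:\mathbb N\to[0,\infty)$ be superadditive. If standard triangles of perimeter at most $n$ have area at most $\psi(Cn)^2$, then $\delta_\Gamma\preceq\psi^2$.*

*Proof.* Subdivide a loop of length at most $2^k$ dyadically. This gives at most $2^k$ bigons of bounded area and, for each $1\le i\le k$, at most $2^{k-i}$ standard triangles of perimeter at most $2^{i+1}$. By superadditivity each of these triangles has area at most $4^{i-k}\psi(C2^{k+1})^2$. Their total area is at most $2\psi(C2^{k+1})^2$. ∎

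### The construction

To the $i$-th tape of $\mathbf M$, with alphabet $Y$, associate the right-angled Artin group
$$A_i=\langle\, Y,R\mid [r,y]=1\ \ (r\in R,\ y\in Y_r)\,\rangle ,$$
using a separate copy of $R$ for each $i$. With the words of (1), define homomorphisms $\lambda_i,\rho_i:\Phi\to A_i$ by
$$\lambda_i(r)=\alpha\, r\,\alpha'^{-1},\qquad\rho_i(r)=\omega^{-1}r\,\omega'.$$
Both are injective, since killing $Y$ gives a left inverse. The group $A_i$ is a multiple HNN extension of $F(Y)$. For $w\in F(Y)$, Britton's lemma gives
$$\lambda_i(r)^{-1}w\,\rho_i(r)\in F(Y)\iff r\text{ applies to }w,\quad\text{and then this element is }w\cdot r.\tag{2}$$

Let
$$M=A_1*_\Phi A_2*_\Phi\cdots*_\Phi A_L ,$$
where $\rho_i$ is identified with $\lambda_{i+1}$. Put $\varphi_0=\lambda_1$, $\varphi_i=\rho_i$ for $i\ge1$, and $\Phi_i=\varphi_i(\Phi)$. Thus $M$ is a chain with walls $g\Phi_0,\dots,g\Phi_L$. Define
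$$H=\langle\Phi_0,\Phi_L\rangle\le M,\qquad G=M*_H\overline M ,$$
where $\overline M$ is a second copy of $M$. The group $G$ is finitely presented: take two copies of a finite presentation of $M$ and add the relations $s=\bar s$ for $s\in\varphi_0(R)\cup\varphi_L(R)$.

Generate $A_i$ by $Y\cup\lambda_i(R)\cup\rho_i(R)$, and generate $M$ and $G$ by the unions of these sets. The following homomorphisms send each generator to a generator or to $1$:

- the *height* $\pi:M\to\Phi$, which kills all tape letters and satisfies $\pi\varphi_i=\mathrm{id}$;
- the retraction $M\to A_i$ that equals $\lambda_i\pi$ on $A_j$ for $j<i$ and $\rho_i\pi$ on $A_j$ for $j>i$;
- the *fold* $G\to M$, which identifies the two copies.

So $A_i\le M\le G$ are isometric embeddings. Each wall $v$ of $M$ has exactly one point $v(x)$ at each height $x\in\Phi$, and $x\mapsto v(x)$ embeds the Cayley tree of $\Phi$ isometrically. It follows that
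$$\operatorname{dist}\big(g,v(\pi g)\big)\le2\operatorname{dist}(g,v)\qquad(g\in M).\tag{3}$$
Finally, killing $R$ retracts $A_i$ onto $F(Y)$. Hence the length of a tape word in $M$ is comparable to its number of letters.

## 4. Sectors

A *sector* is a pair $(v,v')$ of distinct walls of $M$ adjacent to a common chamber, say of type $i$. We say that it belongs to the $i$-th tape. Its *word at height $x$* is $w(x)=v(x)^{-1}v'(x)\in A_i$. Then
$$w(xh)=\mu(h)^{-1}\,w(x)\,\nu(h)\qquad(h\in\Phi),\tag{4}$$
where $\mu,\nu\in\{\lambda_i,\rho_i\}$ are given by the types of $v,v'$. In particular $|w(x)|$ is 2-Lipschitz in $x$. By (3),
$$|w(x)|\le4\ell\quad\text{if some point of height $x$ is within distance $\ell$ of both walls.}\tag{5}$$

The sector is *straight* if its walls have different types, and *turned* otherwise. The word of a turned sector is never trivial. The sector is *valid at $x$* if $w(x)\in F(Y)$.

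**Lemma 4.** *Let $z\in[x,y]$. A sector is valid at $z$ if it is valid at $x$ and $y$. It is also valid at $z$ if $\operatorname{dist}(z,x)\ge|w(x)|$ and $\operatorname{dist}(z,y)\ge|w(y)|$.*

*Proof.* Translate the chamber to $A_i$. The maps $t\mapsto v(t)F(Y)$ and $t\mapsto v'(t)F(Y)$ are height-preserving isometric embeddings of the Cayley tree of $\Phi$ into the Bass–Serre tree of the HNN extension $A_i$. Their distance at $t$ is at most $|w(t)|$, and is zero exactly when the sector is valid at $t$. Since we are in a tree, under either hypothesis the first image of $z$ lies on the second image of $[x,y]$. Comparing heights shows that the two images of $z$ coincide. ∎

Suppose a sector is valid along a segment. If it is straight, then by (2) its word (or the inverse of its word) undergoes the computation spelled by the label of the segment. If some letter $r$ of the label locks the tape, then the sector must be straight, because $r^{-1}wr\in F(Y)$ forces $w=1$.

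Call a wall *inner* if it is adjacent to a chamber of a work tape. End walls are not inner. Call a sector *idle* if neither of its walls is inner. An idle sector belongs to a $D$ or $P$ tape and has $\mu(r)=\nu(r)=r$ for all $r$. Killing $R$ in (4) shows that its word is the same at all heights where it is valid.

A reduced word is *$\ell$-periodic* if it is, letter for letter, $h_1p^eh_2$ with $e\ge0$ and $|h_1|,|p|,|h_2|\le\ell$.

**Lemma 5.** *In a free group the following hold.*

*(a) If $w\ne1$ and $|w|,|h^{-1}wh|\le\ell$, then $h$ is $2\ell$-periodic.*

*(b) If $w_i=a^{-i}wb^i$ and $0\le i\le e$, then $|w_i|\le\max(|w_0|,|w_e|)+|a|+|b|$.*

*(c) If in (b) we have $e>|w_0|+|w_e|$, then all the $w_i$ are equal.*

*Proof.* (a) The axis of $w$ passes within $\ell/2$ of both $1$ and $h$, and its label has period at most $\ell$.

(b) We have $|w_i|=\operatorname{dist}(a^i,wb^i)$. The sequences $a^i$ and $wb^i$ stay within $|a|/2$ and $|b|/2$, respectively, of geodesics traversed at constant (possibly zero) speed. The distance between two such geodesics in a tree is a convex function of time.

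(c) Put $c=wbw^{-1}$. If $a=c$, the $w_i$ are equal. Suppose $a\ne c$. The group $\langle a,c\rangle$ is cyclic or free on $a,c$, so $a^{-1}c$ is nonzero in its abelianization. In the covering of the rose corresponding to $\langle a,c\rangle$, the loop labeled by $w_ew_0^{-1}=a^{-e}c^e$ represents $e$ times a nonzero homology class. It therefore has length at least $e$, a contradiction. ∎

In a gallery $v_0,\dots,v_m$ of $M$, sector $j$ is $(v_{j-1},v_j)$. Its *window* consists of the sectors $i$ with $|i-j|\le L$. Sector $j$ is *guarded* if $L<j\le m-L$, or if $v_0$ and $v_m$ are disjoint end walls.

**Lemma 6.** *Suppose that sector $j$ is guarded, and that all words in its window have length at most $\ell$ at the heights $x$ and $y$, where $\ell\ge1$. Then:*

*(a) sector $j$ is idle, or $x^{-1}y$ is $O(\ell)$-periodic;*

*(b) the word of sector $j$ has length $O(\ell)$ everywhere on $[x,y]$.*

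*Proof.* Both claims are clear if $\operatorname{dist}(x,y)\le2\ell$. Otherwise move each of $x,y$ a distance $\ell$ towards the other. By Lemma 4 we may thus assume that the whole window is valid on $[x,y]$, with words of length $O(\ell)$ at both ends. Put $h=x^{-1}y$.

We first show that $h$ does not contain both a guess letter and an erase letter. If it does, every tape is locked by some letter of $h$, so all sectors of the window are straight. The types of the walls are then monotone, so the window has at most $L$ sectors and is the whole gallery. Since sector $j$ is guarded, the gallery joins two disjoint end walls. It therefore has one sector for each tape, and after reversing it if necessary, its words form a computation of $\mathbf M$.

In $h$ or $h^{-1}$, some guess letter is followed by run letters (possibly none) and then by an erase letter. Just before this erase letter, the work tapes and $P$ tapes are empty. The $D$ tapes all hold the same word, because they were all empty at the guess. So erase rules lead from this configuration to $o$. Thus all sector words are trivial at some height $z$, and $v_0(z)=v_m(z)$. This contradicts disjointness.

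(a) Suppose sector $j$ is not idle. Then it or one of its neighbors is a work sector. This work sector has two neighbors in the window, each a $D$ or $P$ sector with an inner wall.

Consider a subword $k$ of $h$ and such a neighbor. Suppose that $k$ consists of run letters, or of guess letters if the neighbor is a $P$ sector, or of erase letters if it is a $D$ sector. If the neighbor is straight, $k$ multiplies its word by a copy of $k^{\pm1}$. If it is turned, $k$ conjugates its nontrivial word by a copy of $k$. Using Lemma 5(a) in the second case, we obtain:

$(*)$ if this word has length $O(\ell)$ before and after $k$, then $k$ is $O(\ell)$-periodic.

If $h$ has only run letters, $(*)$ proves (a). Suppose $h$ has a guess letter, and hence no erase letter. Then the work sector is straight, so its neighbors are a $D$ sector and a $P$ sector. The $D$ sector is straight too. Its word is empty at every guess letter and records the run letters. Since $h$ is reduced, no run letter lies between two guess letters. So $h=h_1kh_2$, where $k$ consists of guess letters, and $h_1,h_2$ are as long as the $D$ word at $x$ and at $y$. These lengths are $O(\ell)$. Now apply $(*)$ to the $P$ sector. If $h$ has an erase letter, exchange the roles of $D$ and $P$.

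(b) An idle sector has constant word. Otherwise write $h=h_1p^eh_2$ as in (a). Killing $R$ in (4) shows that the word at height $xh_1p^i$ is $a^{-i}wb^i$, where $a,b,w\in F(Y)$ and $|a|,|b|=O(\ell)$. By Lemma 5(b) it has length $O(\ell)$. Every point of $[x,y]$ is within $O(\ell)$ of one of these heights. ∎

## 5. Areas in $M$

**Lemma 7.** *Consider a ladder in $M$ whose sides have total length at most $\ell$ and whose rungs are geodesics in the walls of length at most $n$, where $1\le\ell\le n$. Its area is $O(n^2)$. If its first and last walls are disjoint end walls, its area is $O(n\ell)$.*

*Proof.* Each cell is a loop of length $O(n)$ in a chamber, so it has area $O(n^2)$. At most $2L$ sectors are unguarded, and in the second case none is. It therefore suffices to show that the guarded cells have total area $O(n\ell)$.

Let $\ell_j$ be $1$ plus the total length of the two sides within the window of sector $j$. Each point of $M$ lies in only $L+1$ walls, so there are $O(\ell)$ sectors and $\sum_j\ell_j=O(\ell)$.

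Let sector $j$ be guarded, and let $x,y$ be the heights of the ends of rung $j$. By (5) and Lemma 6(b), $\operatorname{dist}(v_{j-1}(z),v_j(z))=O(\ell_j)$ for all $z\in[x,y]$. The path $v_j([x,y])$ is rung $j$. The path $v_{j-1}([x,y])$ is obtained from rung $j-1$ by adding at most $\ell_j$ edges of $v_{j-1}$ at each end and freely reducing. So the cell splits into $O(n/\ell_j)$ loops of length $O(\ell_j)$ in its chamber, and has area $O(n\ell_j)$. Now sum over $j$. ∎

**Corollary 8.** *(a) $\delta_M\preceq n^2$.*

*(b) Suppose two opposite sides of a quadrilateral in $M$ are geodesics of length at most $n$ in disjoint end walls, and the other two have total length at most $\ell\le n$. Then its area is $O(n\ell)$.*

*Proof.* (a) In a standard triangle of perimeter at most $n$, the three ladders and the four polygons each have area $O(n^2)$. Apply Lemma 3 with $\psi(n)=n$.

(b) By (a), we can replace the two short sides by adapted geodesics at cost $O(\ell^2)$. Then apply Lemma 7. ∎

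## 6. The subgroup $H$

Grouping the factors of $M$ by rows gives a coarser chain
$$M=X_1*_{E_1}X_2*_{E_2}X_3*_{E_3}X_4*_{E_4}X_5,\qquad E_k=\Phi_{kN}\quad(0\le k\le5).$$
In this section we use the tree of this chain. Note that $H=\langle E_0,E_5\rangle$.

For $a\in\Phi$ put $\|a\|=\max_i|\varphi_{i-1}(a)^{-1}\varphi_i(a)|$. The rows are identical, so this maximum is attained in every row. The retractions onto the $A_i$ and the triangle inequality give
$$\|a\|\le\operatorname{dist}\big(\varphi_{(k-1)N}(a),\varphi_{kN}(a)\big),\qquad\operatorname{dist}\big(\varphi_i(a),\varphi_j(a)\big)\le L\|a\|\tag{6}$$
for all $i,j,k$. Hence each intersection $E_{k-1}\cap E_k$ is the same subgroup
$$\Lambda=\{\varphi_0(a):\|a\|=0\}\le H .$$
Combining (3) and (6) gives the following.

**Lemma 9.** *If $x\in M$ is within distance $\ell$ of both $gE_{k-1}$ and $gE_k$, then $a=\pi(g^{-1}x)$ satisfies $\|a\|\le4\ell$, and $x$ is within $O(\ell)$ of both $g\varphi_0(a)\in gE_0$ and $g\varphi_L(a)\in gE_5$.* ∎

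Every $h\in H$ can be written $h=e_0e_1\cdots e_k$, with the $e_j$ taken alternately from $E_0$ and $E_5$, and with $e_1,\dots,e_{k-1}\notin\Lambda$. Put $g_0=1$ and $g_j=e_0\cdots e_{j-1}$. Let $U_j$ be $g_jE_0$ or $g_jE_5$, according to the factor from which $e_j$ is taken. Then $U_j\subseteq H$ is an end wall containing $g_j$ and $g_{j+1}$. In particular $1\in U_0$ and $h\in U_k$. For $1\le j\le k$, the segment $\sigma(g_j)$ joins $U_{j-1}$ to $U_j$. Call it the $j$-th *bridge*.

**Lemma 10.** *The geodesic $[U_0,U_k]$ is the concatenation of the bridges, with the leaves $U_1,\dots,U_{k-1}$ omitted. Moreover $H\cap X_3=\Lambda$.*

*Proof.* Bridges $j$ and $j+1$ share $U_j$ and the adjacent chamber. They do not share the next wall, because $e_j\notin\Lambda$. So the path described does not backtrack.

Every $h\in H\setminus\Lambda$ has an expression as above with $e_0=e_k=1$ and $k\ge2$. Then $X_3=g_1X_3$ and $hX_3=g_kX_3$ are different vertices of the geodesic. ∎

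**Lemma 11.** *(a) Every $h\in H$ with $|h|\le n$ is represented by a word of length at most $f(O(n))$ in $\varphi_0(R)\cup\varphi_L(R)$.*

*(b) Let $h\in H$, and suppose that $1$ and $h$ are both within distance $\ell$ of a coset $gH\ne H$ in $M$. Then $h=set$, where $e\in E_0\cup E_5$, $s,t\in H$ and $|s|,|t|=O(\ell)$.*

*(c) If $u\in M$ is conjugate in $M$ to an element of $H$, then it is conjugate in $M$ to one of length $O(|u|)$.*

*Proof.* (a) First consider an element $\varphi_0(a)^{-1}\varphi_L(a)$ with $\|a\|\le\ell$; it is trivial if $\ell=0$. Apply Lemma 4 to the sectors $(\Phi_{i-1},\Phi_i)$ on $[1,a]$. It gives $a=zb$, where $|b|\le\ell$ and $o\cdot z$ is defined and of size $O(\ell)$. By Lemma 1(a), $o\cdot z=o\cdot z'$ with $|z'|\le f(O(\ell))$. Both $\varphi_0(z)^{-1}\varphi_L(z)$ and $\varphi_0(z')^{-1}\varphi_L(z')$ equal the product of the tape words of this configuration. So our element equals $\varphi_0(z'b)^{-1}\varphi_L(z'b)$, a word of length at most $f(O(\ell))$.

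Now let $h$ be arbitrary. By Lemmas 2 and 10, a geodesic from $1$ to $h$ contains successive subpaths, the $j$-th joining the walls $g_jE_2$ and $g_jE_3$. Let the $j$-th have length $\ell_j$ and initial point $x_j$, so that $\sum\ell_j\le n$. Travel from $1$ to $h$ along $U_0,\dots,U_k$, jumping from $U_{j-1}$ to $U_j$ at height $\pi(x_j)$. The travel inside the walls has total length at most $n$, since $\pi$ is 1-Lipschitz. By Lemma 9 and the previous paragraph, the $j$-th jump costs at most $f(O(\ell_j))$ letters. Superadditivity gives the claim.

(b) Choose $y,y'\in gH$ within distance $\ell$ of $1$ and $h$ respectively. Lemma 10 applied to $h$ gives a geodesic $\gamma=[U_0,U_k]$. Applied to $y^{-1}y'$ and translated by $y$, it gives a geodesic $\gamma'=[U,U']$ with $y\in U$ and $y'\in U'$.

The geodesic $\gamma'$ cannot contain both middle walls $g_jE_2,g_jE_3$ of a bridge of $\gamma$. Otherwise they would be the middle walls $g'E_2,g'E_3$ of a bridge of $\gamma'$, with $g'\in gH$. Then $g_j^{-1}g'\in\Lambda$, contradicting $gH\ne H$.

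So one of these two walls lies on $[U_0,U]$ or on $[U',U_k]$. These geodesics meet $\gamma$ in an initial and a final segment. In the first case the preceding wall of the bridge also lies on $[U_0,U]$. In the second case the following wall also lies on $[U',U_k]$. (This is why we use five rows.) By Lemmas 2 and 9, for each $j\ge1$, either $1$ or $h$ is within $C\ell$ of both $U_{j-1}$ and $U_j$, where $C$ is a constant.

Let $j$ be the largest index such that $U_j$ is within $C\ell$ of $1$. Then $U_j$ is also within $C\ell$ of $h$. This is clear if $j=k$, and otherwise follows by considering bridge $j+1$. Since $U_j\subseteq H$ is a coset of $E_0$ or $E_5$, the claim follows.

(c) Let $u=g^{-1}hg$ with $h\in H$. After conjugating $h$ in $H$, there are two cases.

If $h\in\Phi_i$ with $i\in\{0,L\}$, then $h=\varphi_i(\pi h)$ is conjugate to $\varphi_i(\pi u)\in H$, which has length at most $|u|$.

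Otherwise $h$ is a product of an even number of factors, taken alternately from $E_0\setminus\Lambda$ and $E_5\setminus\Lambda$. By Lemma 10 applied to its powers, $h$ translates a line through $E_2,X_3,E_3$, by a distance of at least $2$. So for some $i$ the geodesic $[h^igX_1,h^{i+2}gX_1]$ contains $E_2$ and $E_3$. The point $x=h^ig$ is within $2|u|$ of $h^{i+2}g=xu^2$, and hence of both these walls. By Lemma 9 it is within $O(|u|)$ of some $y\in E_0$. Since $x^{-1}hx=u$, the element $y^{-1}hy\in H$ has length $O(|u|)$. ∎

## 7. The Dehn function of $G$

**Proposition 12.** $\delta_G\preceq f^2$.

*Proof.* A word in the generators of $M$ has a *twin* in the generators of $\overline M$. If the word has length at most $\ell$ and represents an element of $H$, then converting it into its twin costs area at most $f(O(\ell))^2$. To see this, pass through the word given by Lemma 11(a) and use Corollary 8(a) on both sides.

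The group $G$ is a chain whose walls are the cosets of $H$. Cut a standard triangle of perimeter at most $n$ into ladders and polygons. Each rung will be a word of length $O(n)$, used in $M$ on one side and, as its twin, in $\overline M$ on the other. The polygons then have area $O(n^2)$. It remains to choose the rungs, convert them into their twins, and fill the cells.

Consider a ladder with walls $v_0,\dots,v_m$. If $m=0$, take a geodesic rung; converting it costs $f(O(n))^2$. Otherwise let $\ell_j\ge1$ be the total length of the two sides of cell $j$, and put $\ell_0=\ell_1$. Then $\sum\ell_j\le2n$.

Both ends of rung $j$ lie in $v_j$ and are within $\ell_j$ of another coset of $H$ in the same chamber. By Lemma 11(b) we can take this rung to be $s_je_jt_j$. Here $s_j,t_j$ have length $O(\ell_j)$ and represent elements of $H$, and $e_j$ is a reduced word of length $O(n)$ in $\varphi_0(R)$ or in $\varphi_L(R)$. Converting the three pieces separately costs $O(n)+f(O(\ell_j))^2$.

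Cell $j$ lies in a copy of $M$. Its subpaths $e_{j-1}$ and $e_j$ run in end walls of that copy. These end walls are disjoint, because they lie in different cosets of $H$. The rest of the cell has length $O(\ell_{j-1}+\ell_j)$. By Corollary 8(b), the cell has area $O(n(\ell_{j-1}+\ell_j))$.

The total is $O(n^2)+\sum_jf(O(\ell_j))^2\le f(O(n))^2$. Lemma 3 finishes the proof. ∎

**Proposition 13.** $T^2\preceq\delta_G$.

*Proof.* Let $\kappa=o\cdot a$ be given by Lemma 1(b), and let $W$ be the product of its tape words. Then $W$ has length $O(n)$, and by (2) it labels a path from $\varphi_0(a)$ to $\varphi_L(a)$. So $W$ represents an element of $H$, and $W\overline W^{-1}=1$ in $G$. Let $\mathcal A$ be the area of this word.

*Step 1: pass to $M$.* Substitute $\tau s\tau^{-1}$ for each generator $\bar s$. This shows that $W\tau W^{-1}\tau^{-1}$ has a diagram of area at most $\mathcal A$ over
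$$\langle\, M,\tau\mid[\tau,s]=1\ \ (s\in\varphi_0(R)\cup\varphi_L(R))\,\rangle .$$
The $\tau$-corridor joining the two boundary $\tau$-edges cuts off a diagram for $WV^{-1}$, where $V$ is a word in $\varphi_0(R)\cup\varphi_L(R)$. Killing $\tau$ shows that $WV^{-1}$ has area at most $\mathcal A$ in $M$. We regard $V$ as another path from $\varphi_0(a)$ to $\varphi_L(a)$.

*Step 2: project to one chamber.* Let $A=A_i\le X_3$ belong to a $D$ tape of the third row. Put $v=\Phi_{i-1}$ and $v'=\Phi_i$. For a vertex $K\ne A$ of the tree of the original chain, let $b_K$ be the wall adjacent to $A$ on $[A,K]$. Define $\mathrm{pr}:M\to A$ by
$$\mathrm{pr}(g)=g\ \text{ if }g\in A,\qquad\mathrm{pr}(g)=b_K(\pi g)\ \text{ if }g\in K\ne A.$$
This is well defined. If $g\notin A$, then all $K\ni g$ have the same $b_K$. If $g\in A\cap K$, then $g\in b_K$. Adjacent points share a chamber, so $\mathrm{pr}$ is 1-Lipschitz. It therefore multiplies areas by at most a constant.

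The path $V$ runs along end walls contained in $H$. We regard it as starting in $\Phi_0$, which projects to $v$, and ending in $\Phi_L$, which projects to $v'$. When $V$ changes from one end wall $K$ to another at a point $g$, the wall $b_K$ can change only if $g\in A$. Then $g\in H\cap X_3=\Lambda$, and the two end walls through $g$ are $\Phi_0$ and $\Phi_L$.

So $\mathrm{pr}(V)$ consists of pieces lying alternately in $v$ and $v'$, the first in $v$ and the last in $v'$. It changes walls only at heights $z$ with $\|z\|=0$. The path $\mathrm{pr}(W)$ is constant, because the $D$ tapes of $\kappa$ are empty. Thus $\mathrm{pr}(V)$ is a loop of area $O(\mathcal A)$ in $A$.

*Step 3: count.* Let $Z$ be the set of edges of the Cayley tree of $\Phi$ over which the $v$-pieces pass an odd number of times. Since $\kappa\ne o$, we have $\|a\|\ne0$. So $a$ has odd degree in $Z$, and every other vertex $z$ of odd degree has $\|z\|=0$. Hence $Z$ contains a segment $[a,z]$ with $\|z\|=0$. By Lemma 4, this segment spells a computation from $\kappa$ to $o$.

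Rewrite the loop in the generators $Y\cup R$ of $A$, using $\lambda_i(r)=r$ and $\rho_i(r)\in\{r,r\theta\}$. Take a diagram of area $O(\mathcal A)$ over the defining presentation of $A$. Each $r$-corridor lies over a single edge of the Cayley tree of $\Phi$.

Let $[x,xr]$ be an edge of $[a,z]$, with $r\in R$. An odd number of the boundary edges over it come from $v$. So some corridor joins an edge coming from $v$ to an edge coming from $v'$. One side of this corridor joins $v(x)$ to $v'(x)$, so the corridor has at least as many cells as the $D$ word at height $x$ has letters.

Along $[a,z]$ the $D$ word starts empty, changes by at most one letter per step, and reaches length $T(n)$. Therefore $0+1+\dots+(T(n)-1)=O(\mathcal A)$. Since $\mathcal A\le\delta_G(O(n))$, the claim follows. ∎

## 8. Conjugator length

**Lemma 14.** *Consider finitely many guarded sectors, in any galleries of $M$, and finitely many elements $c\in\Phi$. Suppose that all words in the windows of these sectors, and all the words $x^{-1}cx$, have length at most $n$ at $x=1$ and at $x=h$, where $n\ge1$. Then there is $h'\in\Phi$ with $|h'|=O(n^2)$ such that the words of the given sectors, and the words $x^{-1}cx$, take the same values at $h'$ as at $h$.*

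*Proof.* We may assume that $|h|$ exceeds a large constant multiple of $n^2$. We find a factorization $h=h_1kh_2$, with $n\le|h_1|,|h_2|=O(n)$, such that each of the words takes the same value at $h_1$ as at $h_1k$. By (4), $h'=h_1h_2$ then works. For any factorization with these lengths, the sectors are valid on $[h_1,h_1k]$ by Lemma 4.

If all the sectors are idle and all the $c$ are trivial, any such factorization will do. Otherwise $h$ is $O(n)$-periodic, by Lemma 6(a) or Lemma 5(a). So we can take $k=p^e$ with $|p|=O(n)$, and $e$ then exceeds a large multiple of $n$. At the heights $h_1p^i$, each of our words has the form $a^{-i}wb^i$ in a free group, and has length $O(n)$ for $i=0$ and $i=e$. By Lemma 5(c) it does not depend on $i$. ∎

We apply this lemma through the following identity. For $g\in M$, $v=\Phi_i$ and $v'=g\Phi_j$,
$$\varphi_i(x)^{-1}\,g\,\varphi_j(x)=v(x)^{-1}v'(x)\cdot\varphi_j\big(x^{-1}\pi(g)\,x\big).\tag{7}$$
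Here $v(x)^{-1}v'(x)$ is the product of the sector words of the gallery from $v$ to $v'$.

The next lemma is standard for right-angled Artin groups (compare [CGW]). We include a proof of the case we need.

**Lemma 15.** $\mathrm{CL}_{A_i}\preceq n^2$.

*Proof.* Let $u,u'$ be conjugate words of length at most $n$ in $Y\cup R$. Deleting pinches and permuting cyclically do not increase length. So, using conjugators of length $O(n^2)$, we may assume that both words are cyclically reduced in the HNN extension $A_i$ of $F(Y)$. If they lie in $F(Y)$, use the retraction onto $F(Y)$.

Otherwise Collins' lemma gives, after cyclic permutations, a conjugator $c\in F(Y)$. By Britton's lemma, the equation $uc=cu'$ for $c\in F(Y)$ amounts to one equation $c^{-1}sc=t$ and finitely many conditions $s_j^{-1}ct_j\in F(Y_{r_j})$. All the coefficients lie in $F(Y)$ and have length at most $n$.

If $|c|>10n$, delete a subword from the middle of $c$: any letter if $s=1$, and a subword as long as the translation length of $s$ otherwise. In the second case this replaces $c$ by $s^{\pm1}c$. So the equation is preserved. The conditions are preserved too, because cancellation with $s_j$ and $t_j$ does not reach the middle of $c$. Hence a shortest $c$ has length $O(n)$. ∎

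**Proposition 16.** $\mathrm{CL}_M\preceq n^2$.

*Proof.* Let $z^{-1}uz=u'$ with $|u|,|u'|\le n$. Use the tree of the chain $A_1*_\Phi\cdots*_\Phi A_L$. The geodesic $[\Phi_0,u\Phi_0]$ contains either a vertex fixed by $u$ or a fundamental segment of the axis of $u$. By Lemma 2, each of its vertices has a point within distance $n$ of $1$. The same holds for $u'$.

*Elliptic case.* After conjugating by elements of length at most $n$, we may assume that $u\in A_i$ and $u'\in A_j$, say with $i\le j$. Then $u$ fixes chambers of types $i$ and $j$, and hence a wall of each type $k$ with $i\le k<j$. So $u$ is conjugate into $\Phi_k$, and therefore to $\varphi_k(\pi u)$. In the sequence
$$u,\ \varphi_i(\pi u),\ \dots,\ \varphi_{j-1}(\pi u),\ u'$$
all terms have length $O(n)$ and are conjugate in $M$. Consecutive terms lie in a common factor $A_k$, and are conjugate there because $A_k$ is a retract. Apply Lemma 15.

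*Hyperbolic case.* Choose a wall $v$ on the axis of $u$ within distance $n$ of $1$. Multiplying $z$ on the right by a power of $u'$, we arrange that $z^{-1}v$ is also within distance $n$ of $1$. After conjugating $u$ and $u'$ by elements of length at most $n$, we have $v=z^{-1}v=\Phi_i$, and so $z=\varphi_i(h)$ for some $h$.

In the gallery from $u^{-L}v$ to $u^{L+1}v$, the sectors between $v$ and $uv$ are guarded. This gallery is crossed by a path of length $O(n)$ through the points $u^k$, and by another through the points $u^kz=zu'^k$, where $-L\le k\le L+1$. By (5), all its sector words have length $O(n)$ at the heights $1$ and $h$. Lemma 14 with $c=\pi(u)$, together with (7), gives a conjugator $\varphi_i(h')$ of length $O(n^2)$. ∎

**Proposition 17.** $\mathrm{CL}_G\preceq n^2$.

*Proof.* Let $u,u'$ be conjugate words of length at most $n$. Split them into syllables lying alternately in $M$ and $\overline M$. In a word with several syllables, we can replace a syllable lying in $H$ by its twin. If the first and last syllables are in the same factor, we can move the last one to the front. Both moves reduce the number of syllables and preserve length. So, using conjugators of length $O(n^2)$, we may assume that each word is a single syllable, or has an even number of syllables with none in $H$. Since $u$ and $u'$ are conjugate, the same alternative holds for both.

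*Single syllables.* If $u,u'$ lie in the same factor, the fold shows that they are conjugate there, and Proposition 16 applies. If they lie in different factors, then $u$ fixes a wall adjacent to its factor, so it is conjugate in that factor into $H$. By Lemma 11(c) it is conjugate to some $h\in H$ of length $O(n)$. Since $h$ lies in both factors, the first case applies to the pairs $u,h$ and $h,u'$.

*Several syllables.* By the conjugacy theorem for amalgams, after a cyclic permutation there is a conjugator in $H$. By the normal form theorem, this means that $u=u_1\cdots u_k$, $u'=u'_1\cdots u'_k$, and
$$h_{j-1}u'_j=u_jh_j\qquad(j\in\mathbb Z/k)\tag{8}$$
for some $h_j\in H$. Conversely, any solution of (8) in $H$ gives a conjugator $h_0$. Using the fold, we read (8) in $M$.

Both $1$ and $h_{j-1}$ are within distance $n$ of the coset $u_jH\ne H$. By Lemma 11(b), for every $j$ we have $h_j=s_j\mu_j(x_j)t_j$, where $\mu_j\in\{\varphi_0,\varphi_L\}$ and $s_j,t_j\in H$ have length $O(n)$. Taking heights in (8) shows that each $x_j$ differs from $x=\pi(h_0)$ by left and right factors of length $O(n)$. Absorbing these factors into $s_j$ and $t_j$, we may assume that $x_j=x$ for all $j$. Then (8) becomes
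$$\mu_{j-1}(x)^{-1}\,g_j\,\mu_j(x)=t_{j-1}u'_jt_j^{-1},\qquad\text{where }g_j=s_{j-1}^{-1}u_js_j\notin H.\tag{9}$$

The end walls $\mu_{j-1}(\Phi)\subseteq H$ and $g_j\mu_j(\Phi)\subseteq g_jH$ are disjoint, so every sector of the gallery between them is guarded. These walls are joined by a path of length $O(n)$ from $1$ to $g_j$. By (9), they are also joined by one from $\mu_{j-1}(x)$ to $g_j\mu_j(x)$. By (5), all the sector words have length $O(n)$ at the heights $1$ and $x$.

Apply Lemma 14 to all these sectors and to the elements $\pi(g_j)$. By (7), it gives a solution $x'$ of the system (9) with $|x'|=O(n^2)$. Then $s_0\mu_0(x')t_0$ is a conjugator of length $O(n^2)$. ∎

## 9. Proof of the Theorem

Let $Q$ be the 5-dimensional integral Heisenberg group. It satisfies $\delta_Q\preceq n^2$ [Al]. It also satisfies $\mathrm{CL}_Q\sim n^2$ [BRS], and we recall the short argument.

An element of length at most $n$ has coordinates $(a,c)\in\mathbb Z^4\times\mathbb Z$ with $|a|=O(n)$ and $|c|=O(n^2)$. Conjugation by an element with first coordinate $b$ changes $c$ by the standard symplectic pairing of $a$ and $b$. So finding a conjugator means solving one linear equation for $b$, with coefficients $O(n)$ and right side $O(n^2)$. If $a\neq0$, reducing three unknowns modulo a nonzero coefficient of the fourth gives a solution with $|b|=O(n^2)$. Conversely, let $x,y$ be non-commuting standard generators. Then $x$ and $x[x^n,y^n]$ are conjugate, and every conjugator has $y$-exponent sum $\pm n^2$.

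Put $G_{\mathbf S}=G\times Q$. Conjugacy in a direct product is checked factor by factor, so Proposition 17 gives $\mathrm{CL}_{G_{\mathbf S}}\sim n^2$. Also $\delta_G\preceq\delta_{G_{\mathbf S}}\preceq\delta_G+\delta_Q+n^2$. Since $n\le f(n)$, Propositions 12 and 13 give $T^2\preceq\delta_{G_{\mathbf S}}\preceq f^2$. ∎
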